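\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Measurable coefficients in the double phase problem]{Determination of bounded measurable coefficients in the double phase problem with a linear phase}
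\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inverse problem for the double phase equation
\[
\Div(A\nabla u+a|\nabla u|^{q-2}\nabla u)=0
\]
in dimension $n\geq3$, where both coefficients are unknown and merely bounded and measurable. If $q$ is not an even integer, we prove that the Dirichlet to Neumann (DN) map determines $q$, the positive weight $a$ and the matrix $A$, with no diffeomorphism ambiguity, for all $A$ in an $L^\infty$ open set containing every Lipschitz conductivity. This covers all measurable conductivities of small contrast, for which unique continuation may fail. The proof extracts from the DN map the boundary values whose $A$-harmonic extensions have a common critical point, and shows that this information is rigid. It also shows that two distinct weights in this class have distinct weighted $p$-Laplace DN maps for all $p\neq2$ sufficiently close to $2$.
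\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded connected open set with smooth boundary. This article concerns the \emph{double phase problem}
\begin{equation}\label{eq:pde}
\begin{cases}
\Div(A\nabla u+a|\nabla u|^{q-2}\nabla u)=0&\text{ in }\Omega,\\
u=f&\text{ on }\partial\Omega.
\end{cases}
\end{equation}
Here $1<q<\infty$, $0\leq a\in L^\infty(\Omega)$, and $A$ belongs to the set $\cM$ of bounded, measurable, symmetric and uniformly positive definite matrix functions on $\Omega$. We give $\cM$ the $L^\infty$ topology. The solution minimizes
\begin{equation}\label{eq:functional}
\mathcal F(u)=\int_\Omega\Big(\frac12A\nabla u\cdot\nabla u+\frac aq|\nabla u|^q\Big)\,dx,
\end{equation}
and the \emph{Dirichlet to Neumann (DN) map} is formally
\[
\Lambda_{A,a,q}f=\nu\cdot(A\nabla u+a|\nabla u|^{q-2}\nabla u)|_{\partial\Omega},
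\]
with $\nu$ the outer unit normal. Its weak definition is given in Section \ref{sec:dp}. We ask whether $\Lambda_{A,a,q}$ determines both phases when neither coefficient is known or continuous.

\subsection{Main results and comparison to the literature}

We say that $a$ has \emph{full support} if there is no ball in $\Omega$ on which it vanishes almost everywhere.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $2<Q<\infty$. There is an open set $\cU\subset\cM$, containing every Lipschitz element of $\cM$, with the following property. For $j=1,2$, let $A_j\in\cU$, let $0\leq a_j\in L^\infty(\Omega)$ have full support, and let $q_j\in(1,Q]$ not be an even integer. Assume that either
\begin{enumerate}[(i)]
\item\label{case:scalar} $A_1$ and $A_2$ are scalar, or
\item\label{case:positive} $a_1>0$ almost everywhere.
\end{enumerate}
If $\Lambda_{A_1,a_1,q_1}=\Lambda_{A_2,a_2,q_2}$, then $q_1=q_2$, $A_1=A_2$ and $a_1=a_2$.
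\end{theorem}

The matrices $A_1$ and $A_2$ need not be close to each other, and there is no smallness or continuity assumption on $a_j$. The set $\cU$ contains all measurable conductivities sufficiently close to a constant one, and an open dense set of continuous conductivities. For matrix coefficients some assumption on the support of $a$ is necessary: if $a$ vanishes on a ball, a diffeomorphism supported in that ball changes $A$ but not the DN map.

The method also applies to the DN map $\Lambda^p_\gamma$ of the weighted $p$-Laplace equation $\Div(\gamma|\nabla u|^{p-2}\nabla u)=0$.

\begin{theorem}\label{thm:p}
Let $\gamma_1\neq\gamma_2$ be scalar elements of $\cU$. Then there is $\eps>0$ such that $\Lambda^p_{\gamma_1}\neq\Lambda^p_{\gamma_2}$ whenever $0<|p-2|<\eps$.
\end{theorem}

In the earlier results on double phase equations known to us, one of the two coefficients is prescribed or smooth. C\^arstea and Zimmermann \cite{CZ} reconstruct $a\in C^{1,\alpha}$ in $\Div(|\nabla u|^{p-2}\nabla u+a|\nabla u|^{q-2}\nabla u)=0$ for all $p\neq q$. C\^arstea and Kar \cite{CK} treat \eqref{eq:pde} with complex boundary values, smooth scalar $A$, and measurable $a$ bounded away from zero. They first obtain $A$ from the linear Calder\'on problem. C\^arstea \cite{C} recovers a matrix $A$ when $a=1$. In each case the regular phase supplies the special solutions with which the other one is found. The weighted $p$-Laplace problem was introduced by Salo and Zhong \cite{SZ}. Uniqueness for smooth weights is proved in \cite{CF} for $n=2$ and in \cite{QXZZ} for $n\geq3$; the latter paper also reports an independent preprint of Colbrook.

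For measurable $A$ and $n\geq3$, the linear theory does not provide a starting point. Scalar conductivities are determined by the linear DN map if they are smooth \cite{SU}, Lipschitz \cite{CR}, in $W^{1,2}$ \cite{CJLT} or in $C^{0,1/2}$ \cite{Border}. Smooth anisotropic ones are determined up to diffeomorphism \cite{OA1}. However, in contrast to the planar case \cite{AP}, uniqueness fails for bounded measurable conductivities \cite{OA2,Sharp}. (We do not claim that these counterexamples lie in $\cU$.) Moreover, the counterexamples to unique continuation in \cite{Pl,Mi} have continuous coefficients, so after localization they occur arbitrarily close to constant matrices. Our proof uses no uniqueness theorem for the linear problem, and no unique continuation for $A_1$ or $A_2$.

\begin{remark}
We do not settle the problem for all measurable media. Theorem \ref{thm:main} requires one phase to be linear, and leaves open even integers $q$ and conductivities outside $\cU$. In Theorem \ref{thm:p} the number $\eps$ depends on the pair, so we do not obtain injectivity on $\cU$ for a fixed $p$.
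\end{remark}

Let us outline the argument. Denote by $v_f$ the $A$-harmonic extension of $f$. As in \cite{CK,CZ}, small or large boundary values yield
\[
I(f)=\int_\Omega a|\nabla v_f|^q\,dx.
\]
Instead of linearizing $I$, we use its lack of smoothness. By the equimeasurability principle of Plotkin and Rudin \cite{Plo,Ru} (see also \cite{Ha}), $I$ determines the functionals $f\mapsto\theta\cdot\nabla v_f(x)$ up to scaling and relabelling. From them we recover the spaces
\[
Z_x=\{f\,;\ v_f\text{ has a critical point at }x\}
\]
up to a homeomorphism $\Phi$ of $\Omega$. Identifying points with functionals on boundary values is the idea of the Poisson embedding \cite{LLS}. To define $Z_x$ at every point we differentiate with respect to harmonic coordinates, as is done in homogenization \cite{AL,OZ}.

The central step is to show that the spaces $Z_x$ determine the solutions, in the sense that $v^2_f\circ\Phi=v^1_f$. For $A_1=\Id$, the relevant condition is that a vector field $Y$ has symmetric $S\nabla Y$ for all trace free symmetric matrices $S$. When $n\geq3$ this forces $Y=cx+b$. We formulate the condition through line integrals of H\"older functions, and prove that its rigidity survives small measurable perturbations. Finally, $\Phi$ turns out to be conformal, and hence equal to the identity.

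\subsection{Organization of the article}
Section \ref{sec:notation} fixes the notation. In Section \ref{sec:dp} we define the DN map and compute its asymptotics. Section \ref{sec:local} contains the local theory for nearly constant conductivities, and Section \ref{sec:adm} the construction of $\cU$. Theorems \ref{thm:main} and \ref{thm:p} are proved in Sections \ref{sec:proof} and \ref{sec:proofp}.

\section{Notation}\label{sec:notation}

All functions are real valued.
\begin{itemize}
\item $B_r(x)$ is an open ball and $B_r=B_r(0)$. For a vector field $X$, the rows of $\nabla X$ are the gradients $\nabla X_i$. Matrices carry the operator norm, and $\Id$ is the unit matrix.
\item We write $[\,\cdot\,]_{\sigma,D}$ for the $C^{0,\sigma}$ seminorm on $\overline D$, and
\[
\|v\|_{x,r}=\Big(\fint_{B_r(x)}|\nabla v|^2\Big)^{1/2}.
\]
\item $\cH_m$ is the space of harmonic polynomials of degree at most $m$ that vanish at the origin. We ignore additive constants where only gradients matter.
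\item A function $v\in H^1(D)$ is \emph{$A$-harmonic} in $D$ if $\Div(A\nabla v)=0$ there. We put $H=H^{1/2}(\partial\Omega)$. For $f\in H$, $v_f$ is the $A$-harmonic function in $\Omega$ with trace $f$. An index $j$ refers to the coefficients $A_j,a_j,q_j$.
\item We fix $\kappa=1/100$. Constants $C$ depend only on $n$. Constants $K$ may also depend on $\Omega$, the coefficients and the charts in use, but not on variable points or radii. The number $\delta_0>0$ depends only on $n$, and is decreased finitely many times in Sections \ref{sec:local} and \ref{sec:proof}.
\end{itemize}

\section{The double phase problem and its DN map}\label{sec:dp}

\subsection{Well-posedness}
Let $\mathcal W=\{u\in H^1(\Omega)\,;\,a|\nabla u|^q\in L^1(\Omega)\}$ and $f\in C^\infty(\partial\Omega)$. On the $H^1$ functions with trace $f$, the functional \eqref{eq:functional} is strictly convex, coercive, lower semicontinuous and not identically infinite. It therefore has a unique minimizer $u\in\mathcal W$. As in \cite[Theorem 3.3]{CZ}, differentiation and convexity show that $u$ is the only element of $\mathcal W$ with trace $f$ such that
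\[
\int_\Omega(A\nabla u+a|\nabla u|^{q-2}\nabla u)\cdot\nabla\varphi\,dx=0\quad\text{for all }\varphi\in\mathcal W\cap H^1_0(\Omega).
\]
For $f,g\in C^\infty(\partial\Omega)$ we define
\begin{equation}\label{eq:DN}
\langle\Lambda_{A,a,q}f,g\rangle=\int_\Omega(A\nabla u+a|\nabla u|^{q-2}\nabla u)\cdot\nabla\omega\,dx,
\end{equation}
where $\omega\in\mathcal W$ has trace $g$. The choice of $\omega$ is immaterial.

\subsection{Asymptotic expansion of the DN map}
For $t>0$ put
\[
G_f(t)=\frac{\langle\Lambda_{A,a,q}(tf),f\rangle}{t},\quad E(f)=\int_\Omega A\nabla v_f\cdot\nabla v_f\,dx,\quad I(f)=\int_\Omega a|\nabla v_f|^q\,dx.
\]

\begin{proposition}\label{prop:asym}
Let $q\neq2$ and let $f$ be smooth with $I(f)<\infty$. Then $G_f\geq E(f)$ and
\begin{equation}\label{eq:asym}
G_f(t)=E(f)+t^{q-2}(I(f)+o(1))\quad\text{as }t^{q-2}\to0.
\end{equation}
If $I(f)>0$, then $G_f(t)$ does not tend to $E(f)$ as $t^{q-2}\to\infty$.
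\end{proposition}

\begin{proof}
Let $tw$ be the solution with boundary value $tf$. Set $s=t^{q-2}$ and $D=\int_\Omega A\nabla(w-v_f)\cdot\nabla(w-v_f)$. Taking $\omega=v_f$ and $\omega=w$ in \eqref{eq:DN} gives
\begin{equation}\label{eq:two}
G_f(t)-E(f)=s\int_\Omega a|\nabla w|^{q-2}\nabla w\cdot\nabla v_f\,dx=D+s\int_\Omega a|\nabla w|^q\,dx.
\end{equation}
By H\"older's inequality, $\int a|\nabla w|^q\leq I(f)$ and $D\leq sI(f)$. As $s\to0$, the fields $|\nabla w|^{q-2}\nabla w$ are therefore bounded in $L^{q'}(a\,dx)$ and converge in measure to $|\nabla v_f|^{q-2}\nabla v_f$. They then converge weakly, which proves \eqref{eq:asym}. If \eqref{eq:two} tends to zero as $s\to\infty$, then $\nabla w\to\nabla v_f$ in $L^2$ and $\int a|\nabla w|^q\to0$, so $I(f)=0$ by Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor:data}
Let $q_1,q_2\neq2$, and let $I_1,I_2$ be finite and not identically zero on $C^\infty(\partial\Omega)$. If the two DN maps agree, then $q_1=q_2$, $E_1=E_2$ and $I_1=I_2$ on $C^\infty(\partial\Omega)$.
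\end{corollary}

\begin{proof}
We have $E_1(f)=\inf G_f=E_2(f)$. Choose $f$ with $I_1(f)>0$. The last assertion of Proposition \ref{prop:asym} shows that $q_1-2$ and $q_2-2$ have the same sign, and \eqref{eq:asym} then gives $|q_2-2|\leq|q_1-2|$. By symmetry $q_1=q_2$, and $I_1=I_2$ follows from \eqref{eq:asym}.
\end{proof}

\section{Solutions for nearly constant conductivities}\label{sec:local}

In this section $A$ is a measurable symmetric matrix on $B_1$, and $h\mapsto w_h$ is a linear map from $\cH_5$ to the $A$-harmonic functions in $B_1$. We assume that, for some $\delta\leq\delta_0$,
\begin{equation}\label{eq:chart}
\|A-\Id\|_{L^\infty(B_1)}\leq\delta,\qquad\|w_h-h\|_{0,1}\leq\delta\|h\|_{0,1}\quad\text{for all }h\in\cH_5.
\end{equation}
We put $\cV_m=\{w_h\,;\,h\in\cH_m\}$ and $X=(w_{x_1},\dots,w_{x_n})$.

\subsection{Approximation by harmonic polynomials}
For a function $v$ on $B_r(x)$, let $h\in\cH_m$ minimize $\|v-h\|_{x,r}$, and write $g_m(r)=\|h\|_{x,r}$ and $e_m(r)=\|v-h\|_{x,r}$.

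\begin{lemma}\label{lem:cone}
Let $x\in B_{1/2}$, $0<\rho\leq r\leq1/2$ and $1\leq m\leq5$.
\begin{enumerate}[(a)]
\item\label{cone:a} If $v$ is $A$-harmonic in $B_r(x)$, then $\|v\|_{x,\rho}\leq C(r/\rho)^\kappa\|v\|_{x,r}$.
\item\label{cone:b} If $v\in\cV_m$, then $e_m(r)\leq C\delta g_m(r)$ and $\|v\|_{x,r}\leq C(r/\rho)^{m-1+\kappa}\|v\|_{x,\rho}$.
\item\label{cone:c} For $h\in\cH_m$ there is $w\in\cV_m$, linear in $h$, with $\|w-h\|_{x,r}\leq C\delta\|h\|_{x,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar v$ be the harmonic function with the same trace as $v$ on $\partial B_r(x)$. Testing both equations with $v-\bar v$ gives
\begin{equation}\label{eq:replace}
\|v-\bar v\|_{x,r}\leq\delta\|v\|_{x,r}.
\end{equation}
Expand $\bar v$ in harmonic polynomials $h_k$ homogeneous of degree $k$ about $x$. Their gradients are orthogonal on all balls centered at $x$, and $\|h_k\|_{x,tr}=t^{k-1}\|h_k\|_{x,r}$. Hence, for $1/4\leq t\leq1/2$, we have $\|v\|_{x,tr}\leq(1+C\delta)\|v\|_{x,r}$ and
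\begin{equation}\label{eq:step}
g_m(tr)\geq t^{m-1}g_m(r)-C\delta\|v\|_{x,r},\qquad e_m(tr)\leq t^me_m(r)+C\delta\|v\|_{x,r}.
\end{equation}
Iterating the first of these three inequalities proves \ref{cone:a}.

Let $v=w_h$ with $0\neq h\in\cH_m$. For $1/4\leq r\leq1/2$, \eqref{eq:chart} and the equivalence of norms on $\cH_5$ give $g_m(r)>0$ and $e_m(r)\leq C_1\delta g_m(r)$. If these hold at some radius $r$ and $C_1\delta\leq1$, then \eqref{eq:step} gives
\[
g_m(tr)\geq(1-C\delta)t^{m-1}g_m(r),\qquad\frac{e_m(tr)}{g_m(tr)}\leq\frac{(C_1/2+C)\delta}{1-C\delta},
\]
with $C$ independent of $C_1$. Take $C_1$ large and then $\delta_0$ small. The last quotient is then at most $C_1\delta$, and \ref{cone:b} follows by induction. In particular, the projection from $\cV_m$ to $\cH_m$ on $B_r(x)$ is injective. It is thus bijective, which gives \ref{cone:c}.
\end{proof}

If $v$ is $A$-harmonic in $B_{2r}(x)\subset B_1$ and $h\in\cH_5$, then $\Div(A\nabla(v-h))=\Div((\Id-A)\nabla h)$. Local boundedness \cite[Theorem 8.17]{GT} and Poincar\'e's inequality give
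\begin{equation}\label{eq:osc}
\osc_{B_r(x)}(v-h)\leq Cr(\|v-h\|_{x,2r}+\delta\|h\|_{x,2r}).
\end{equation}
Combining the case $h=0$ with Lemma \ref{lem:cone}\ref{cone:a}, we get
\begin{equation}\label{eq:holder}
[v]_{1-\kappa,B_r(x)}\leq Cr^\kappa\|v\|_{x,2r}\quad\text{if }B_{2r}(x)\subset B_{1/2}.
\end{equation}

Let $M_{x,r}=\fint_{B_r(x)}\nabla X$. For $v=p\cdot X$ with $p\in\R^n$ we have $g_1(r)=|M_{x,r}^Tp|$. By Lemma \ref{lem:cone} and its proof, $M_{x,r}$ is invertible and
\begin{gather}
\|p\cdot X\|_{x,r}\leq2|M^T_{x,r}p|,\qquad\fint_{B_r(x)}|M_{x,r}^{-1}\nabla X-\Id|^2\leq C\delta^2,\label{eq:flat}\\
|M_{x,r}^{-1}M_{y,\rho}|+|M_{y,\rho}^{-1}M_{x,r}|\leq C(r/\rho)^\kappa\label{eq:frames}
\end{gather}
for $y=x\in B_{1/2}$ and $\rho\leq r\leq1/2$. In particular $|M_{x,\rho}^{\pm1}|\leq C\rho^{-\kappa}$. If $B_{2r}(x)\subset B_{1/2}$ and $|y-x|\leq r$, then \eqref{eq:flat} on $B_{2r}(x)$ gives
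\begin{equation}\label{eq:near}
|M_{x,r}^{-1}M_{x,2r}-\Id|+|M_{y,r}^{-1}M_{x,r}-\Id|\leq C\delta,
\end{equation}
so \eqref{eq:frames} holds for these $y$ as well.

\subsection{The gradient in harmonic coordinates}

\begin{lemma}\label{lem:P}
Let $x\in B_{1/2}$, $r\leq1/2$, and let $v$ be $A$-harmonic in $B_r(x)$. There is a unique $P_xv\in\R^n$ with $\|v-P_xv\cdot X\|_{x,\rho}=O(\rho^{1/2})$ as $\rho\to0$. It depends linearly on the germ of $v$ at $x$, and
\begin{align}
\|v-P_xv\cdot X\|_{x,\rho}&\leq C(\rho/r)^{1-\kappa}\|v\|_{x,r}\quad\text{for }\rho\leq r,\label{eq:P1}\\
\Big|M_{x,r}^TP_xv-\fint_{B_r(x)}\nabla v\Big|&\leq C\delta\|v\|_{x,r}.\label{eq:P2}
\end{align}
If $v$ is $A$-harmonic in $B_{2r}(x)\subset B_{1/2}$ and $y,y'\in\overline{B_r(x)}$, then
\begin{equation}\label{eq:P3}
|M_{x,r}^T(P_yv-P_{y'}v)|\leq C(|y-y'|/r)^{1-2\kappa}\|v\|_{x,2r}.
\end{equation}
Finally, for almost every $y\in B_{1/2}$ in the domain of $v$,
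\begin{equation}\label{eq:ae}
\det\nabla X(y)\neq0,\qquad\nabla v(y)=\nabla X(y)^TP_yv.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness and linearity follow from $\|p\cdot X\|_{x,\rho}\geq C^{-1}\rho^\kappa|p|$. Put $r_k=2^{-k}r$, and choose $p_k$ so that the gradient of $z_k=v-p_k\cdot X$ has mean zero on $B_{r_k}(x)$. Let $d_k=\|z_k\|_{x,r_k}$, so that $d_0\leq3\|v\|_{x,r}$. The gradient of the harmonic replacement of $z_k$ in $B_{r_k}(x)$ has mean zero on all concentric balls. Thus \eqref{eq:replace} gives
\[
|M^T_{x,r_{k+1}}(p_{k+1}-p_k)|=\Big|\fint_{B_{r_{k+1}}(x)}\nabla z_k\Big|\leq C\delta d_k.
\]
With \eqref{eq:step} and \eqref{eq:flat} we get $d_{k+1}\leq(\frac12+C\delta)d_k\leq2^{\kappa-1}d_k$. By \eqref{eq:frames},
\[
|M^T_{x,r_j}(p_{k+1}-p_k)|\leq C\delta\,2^{-(1-2\kappa)(k-j)}d_j\quad\text{for }k\geq j.
\]
So $p_k$ converges to a vector $P_xv$ with $|M_{x,r_j}^T(P_xv-p_j)|\leq C\delta d_j$. This proves \eqref{eq:P1} and \eqref{eq:P2}.

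For \eqref{eq:P3}, let $\rho=|y-y'|$. If $\rho>r/2$, use \eqref{eq:P2} on $B_r(y)$ and $B_r(y')$. Otherwise put $z=v-P_yv\cdot X$. Then $P_{y'}z=P_{y'}v-P_yv$ and
\[
|M_{y',\rho}^TP_{y'}z|\leq C\|z\|_{y,2\rho}\leq C(\rho/r)^{1-\kappa}\|v\|_{y,r},
\]
and \eqref{eq:frames} finishes the estimate.

By \eqref{eq:flat}, the set $\{\det\nabla X=0\}$ has upper density at most $C\delta^2<1$ at every point of $B_{1/2}$, so it is null. The identity in \eqref{eq:ae} follows from \eqref{eq:P1} at the common Lebesgue points of $\nabla v$ and $\nabla X$.
\end{proof}

The functionals $P_x$ separate nearby points.

\begin{lemma}\label{lem:sep}
\begin{enumerate}[(a)]
\item\label{sep:a} Let $k\leq3$, let $r\leq|x_i-x_j|\leq3r$ for $1\leq i<j\leq k$, and let $B_{4r}(x_1)\subset B_{1/2}$. Then the $kn$ components of $P_{x_1},\dots,P_{x_k}$ are linearly independent on $\cV_5$.
\item\label{sep:b} If $\rho=|y-y'|>0$ and $B_{2\rho}(y)\subset B_{1/2}$, there is $w\in\cV_2$ with $\|w\|_{0,1}\leq1$, $P_yw=0$ and $|P_{y'}w|\geq C^{-1}\rho^{1+2\kappa}$.
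\end{enumerate}
\end{lemma}

\begin{proof}
\ref{sep:a} Suppose that $\sum_i\theta_i\cdot M_{x_i,r}^TP_{x_i}=0$ on $\cV_5$, with $\sum_i|\theta_i|^2=1$. Since $n\geq3$, there are orthonormal coordinates $(x',t)$ in which the points lie in $\{t=0\}$. Write $\theta_i=(\theta_i',\tau_i)$ and define
\[
\pi_i=\prod_{j\neq i}\frac{|x'-x_j|^2}{|x_i-x_j|^2},\qquad b_0=\sum_i\theta_i'\cdot(x'-x_i)\pi_i,\qquad b_1=\sum_i\tau_i\pi_i.
\]
The harmonic polynomial
\[
h=\sum_{l\geq0}(-\Delta_{x'})^l\Big(\frac{t^{2l}}{(2l)!}b_0+\frac{t^{2l+1}}{(2l+1)!}b_1\Big)
\]
has degree at most five, $\nabla h(x_i)=\theta_i$, and $\|h\|_{x_1,4r}\leq C$. Approximate it on $B_{4r}(x_1)$ by $w\in\cV_5$, using Lemma \ref{lem:cone}\ref{cone:c}. By \eqref{eq:P2} and the mean value property, $|M^T_{x_i,r}P_{x_i}w-\theta_i|\leq C\delta$. This contradicts the assumed relation.

\ref{sep:b} Choose $h\in\cH_2$ with $\nabla h(y)=0$, $|\nabla h(y')|=1$ and $\|h\|_{y,2\rho}\leq C$. Approximate it on $B_{2\rho}(y)$ by $w'\in\cV_2$, and let $w=w'-P_yw'\cdot X$. By \eqref{eq:P2} we still have $\|w-h\|_{y,2\rho}\leq C\delta$. Hence $|M_{y',\rho}^TP_{y'}w|\geq1/2$ and $|P_{y'}w|\geq C^{-1}\rho^\kappa$. By \eqref{eq:chart} and Lemma \ref{lem:cone}\ref{cone:b}, $\|w\|_{0,1}\leq C\|w\|_{y,1/2}\leq C\rho^{-1-\kappa}$. It remains to normalize $w$.
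\end{proof}

\section{Admissible conductivities}\label{sec:adm}

Suppose that $A$ is defined on a domain $D\supset\Omega$. A \emph{$\delta$-chart in $D$ centered at $z$} consists of an invertible affine map $T\zeta=z+rS\zeta$ with $T(B_1)\subset D$, and a linear map $h\mapsto w_h$ from $\cH_5$ to the $A$-harmonic functions in all of $D$, such that $S^{-1}(A\circ T)S^{-T}$ and $w_h\circ T$ satisfy \eqref{eq:chart}. When working in a chart we use the coordinates $\zeta$ and omit $T$.

For $x\in\Omega$ define
\[
Z_x=\{f\in H\,;\,\|v_f\|_{x,\rho}=O(\rho^{1/2})\text{ as }\rho\to0\},\qquad L_x=Z_x^\perp\subset H^*.
\]
These spaces do not depend on the choice of affine coordinates. In the ball $B_{1/2}$ of a $\delta_0$-chart we write $P_xf=P_xv_f$. By Lemma \ref{lem:P}, $P_x\colon H\to\R^n$ is bounded, onto, and continuous in $x\in\Omega$ in the operator norm. Its kernel is $Z_x$, so $L_x=\{\theta\cdot P_x\,;\,\theta\in\R^n\}$ has dimension $n$.

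\begin{definition}
A matrix $A\in\cM$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\nabla v_f\in L^Q(\Omega)$ for all $f\in C^\infty(\partial\Omega)$.
\item\label{A2} Every point of $\Omega$ is the center of a $\delta_0$-chart in $\Omega$.
\item\label{A3} $L_x\cap L_y=\{0\}$ whenever $x\neq y$.
\item\label{A4} If $\ell_k\in L_{x_k}$ is bounded in $H^*$ and $x_k\to\partial\Omega$, then $\ell_k(f)\to0$ for all $f\in H$.
\end{enumerate}
We let $\cU$ be the interior in $\cM$ of the set of admissible matrices.
\end{definition}

\begin{proposition}\label{prop:U}
Every Lipschitz matrix $A_0\in\cM$ belongs to $\cU$.
\end{proposition}

\begin{proof}
Let $\|A-A_0\|_{L^\infty(\Omega)}\leq\eps$, where $\eps$ is chosen last. The operator $\Div A_0\nabla$ is an isomorphism from $W^{1,Q}_0(\Omega)$ to $W^{-1,Q}(\Omega)$. For small $\eps$ the same is true of $\Div A\nabla$, as in \cite{Me}. This gives \ref{A1}.

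Extend $A_0$ to a Lipschitz, symmetric, uniformly elliptic matrix on a ball $B^*\supset\overline\Omega$, and put $A=A_0$ outside $\Omega$. Fix a small $\delta>0$ depending only on $n$ and the ellipticity bounds of $A_0$. For $z\in\overline\Omega$ let $T_{z,r}\zeta=z+rA_0(z)^{1/2}\zeta$.

\begin{claim}\label{claim:runge}
There is $r_0>0$ with the following property. Given $z\in\overline\Omega$ and $r\leq r_0$, the map $T_{z,r}$ is part of a $\delta$-chart in $B^*$ for all sufficiently small $\eps$. If in addition $z'\in\overline\Omega$ is given and $T_{z,r}(\overline B_2)\cap T_{z',r}(\overline B_2)=\emptyset$, we can also arrange that $\|w_h\circ T_{z',r}\|_{0,1}\leq\delta\|h\|_{0,1}$.
\end{claim}

Indeed, in the coordinates $T_{z,r}$ the matrix $A_0$ becomes $\Id+O(r)$ on $B_2$. For $h$ in a basis of $\cH_5$, the $A_0$-harmonic function in $B_2$ with trace $h$ thus differs from $h$ by $O(r)$ in $H^1$. On the second ellipsoid take the zero solution. Lipschitz coefficients have the unique continuation property \cite{AKS}, and the complement of the closed ellipsoids in $B^*$ is connected. By the Runge theorem of Lax and Malgrange \cite{La,Ma}, these local solutions can be approximated in $H^1$, on the images of $B_1$, by $A_0$-harmonic functions in $B^*$. Replacing the finitely many approximants by the $A$-harmonic functions with the same traces on $\partial B^*$ changes them by $O(\eps)$ in $H^1(B^*)$. This proves the claim.

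Cover $\overline\Omega$ by finitely many sets $T_{z,r_0}(B_{1/20})$ and fix the corresponding charts. By Lemma \ref{lem:cone}\ref{cone:c}, a small ball about any $x\in\Omega$ carries a $C\delta$-chart in $\Omega$. This gives \ref{A2}.

If $x,y$ lie in one set of this cover, \ref{A3} follows from Lemma \ref{lem:sep}\ref{sep:a}. The remaining pairs lie in a compact subset of $\overline\Omega\times\overline\Omega$ that misses the diagonal. Cover it by finitely many products $T_{z,r}(B_{1/2})\times T_{z',r}(B_{1/2})$ to which the second part of Claim \ref{claim:runge} applies, and apply it to both $(z,z')$ and $(z',z)$. Write $\ell\in L_x\cap L_y$ in the two charts as
\[
\ell=\theta\cdot M_{x,1/2}^TP_x=\theta'\cdot M_{y,1/2}^TP_y,
\]
where by symmetry $|\theta|\geq|\theta'|$. Evaluate $\ell$ on the trace of $\theta\cdot X$, with $X$ from the first chart. The first expression is at least $|\theta|^2/2$. By \eqref{eq:P2}, the second is at most $C\delta|\theta|^2$. Thus $\ell=0$.

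For \ref{A4}, work in a chart of the first cover, with $x\in\Omega\cap B_{1/20}$ at small distance $d$ from $\partial\Omega$. Let $\ell=\theta\cdot M^T_{x,d}P_x$. Choose $x^*$ with $|x-x^*|=2d$ and $B_d(x^*)\cap\Omega=\emptyset$. The Hessian of $|\zeta|^{2-n}$ is invertible. Hence there is $b\in\R^n$ with $|b|\leq C|\theta|$ such that
\[
h(\zeta)=d^n\,b\cdot\nabla|\zeta-x^*|^{2-n}
\]
satisfies $\nabla h(x)=\theta$. We have $\|\nabla h\|_{L^2(\Omega)}\leq C|\theta|d^{n/2}$ and $\|\nabla h\|_{L^2(\Omega\setminus B_1)}\leq C|\theta|d^n$. As $h$ is harmonic in $\Omega$, the energy estimate for $g=h|_{\partial\Omega}$ gives
\[
\|\nabla(v_g-h)\|_{L^2(\Omega)}\leq C'\|(A-\Id)\nabla h\|_{L^2(\Omega)}\leq C'(\delta+d^{n/2})|\theta|d^{n/2},
\]
where the constants $C'$ depend only on $n$ and ellipticity. For small $d$, \eqref{eq:P2} now yields $\ell(g)\geq|\theta|^2/2$. Since $\ell$ annihilates constants, also $\ell(g)\leq K\|\ell\|\,|\theta|d^{n/2}$. Thus $|\theta|\leq K\|\ell\|d^{n/2}$, and for every $f\in H$,
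\[
|\ell(f)|\leq C|\theta|\,\|v_f\|_{x,d}\leq K\|\ell\|\,\|\nabla v_f\|_{L^2(B_d(x))}.
\]
The last norm tends to zero with $d$.
\end{proof}

\begin{lemma}\label{lem:L}
Let $A$ be admissible and $\cL=\bigcup_{x\in\Omega}L_x$. Then $\cL$ is closed in $H^*$, and the map $\beta\colon\cL\setminus\{0\}\to\Omega$ defined by $\ell\in L_{\beta(\ell)}$ is continuous. Every linear subspace contained in $\cL$ lies in a single $L_x$.
\end{lemma}

\begin{proof}
Let $\ell_k\in L_{x_k}$ converge to $\ell\neq0$. By \ref{A4}, every limit point $x$ of $(x_k)$ lies in $\Omega$. In a chart at $x$, along the relevant subsequence, $\ell_k=\ell_k(X|_{\partial\Omega})\cdot P_{x_k}$. Passing to the limit gives $\ell\in L_x$. By \ref{A3}, there is only one limit point. This proves the first two assertions.

Let $W\subset\cL$ be a plane. The set $\beta(W\setminus\{0\})$ is connected. Suppose that it is not a point, and center a chart at one of its points. Then it contains points at distances $r$ and $2r$ from the origin for all small $r$. By Lemma \ref{lem:sep}\ref{sep:a}, $W$ contains three independent functionals, which is impossible. So $\beta$ is constant on every plane in $\cL$, and hence on every subspace.
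\end{proof}

By \eqref{eq:ae}, for almost every $x\in\Omega$ there is an isomorphism $\theta\mapsto\ell_{x,\theta}$ from $\R^n$ onto $L_x$, measurable in $x$, such that in the original coordinates, for each $f\in H$,
\begin{equation}\label{eq:ell}
\ell_{x,\theta}(f)=\theta\cdot\nabla v_f(x)\quad\text{for almost every $x$ and all $\theta$.}
\end{equation}
We fix a sequence $(f_k)$ of smooth functions that is dense in $H$. Then the vectors $\nabla v_{f_k}(x)$ are dense in $\R^n$ for almost every $x$. In particular, $I$ does not vanish identically on $C^\infty(\partial\Omega)$ unless $a=0$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $A_1$ and $A_2$ are admissible. We identify first the points of the two media, then their solutions, and finally their coefficients.

\subsection{Identification of the points}
Let $\phi(t)=|t|^q$, where $1<q\leq Q$ is not an even integer. For use in Section \ref{sec:proofp} we also allow $\phi(t)=t^2\log|t|$, in which case we put $q=2$. For powers, the next lemma is the classical equimeasurability principle \cite{Plo,Ru,Ha}. We include a proof in order to cover the logarithm.

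\begin{lemma}\label{lem:cos}
Let $N\geq2$, let $\mu_1,\mu_2$ be finite measures, and let $g_j\in L^Q(\mu_j;\R^N)$. Suppose that $\int\phi(c\cdot g_1)\,d\mu_1=\int\phi(c\cdot g_2)\,d\mu_2$ for all $c\in\R^N$. Then $\int F(g_1)\,d\mu_1=\int F(g_2)\,d\mu_2$ for every even Borel function $F\geq0$ that is homogeneous of degree $q$.
\end{lemma}

\begin{proof}
Let $\nu_j$ be the even part of the image of $|g_j|^q\mu_j$ under $g_j/|g_j|$. We must show that $\nu=\nu_1-\nu_2$ vanishes. For a spherical harmonic $Y_k$ of even degree $k$, the Funk--Hecke formula (see \cite{Ko}) gives $\int_{S^{N-1}}|c\cdot\omega|^qY_k(c)\,dc=\lambda_k(q)Y_k(\omega)$, where
\[
\lambda_k(q)=\frac{2^{1-q}\pi^{N/2}\,\Gamma(q+1)}{\Gamma(\frac{q-k}2+1)\,\Gamma(\frac{q+k+N}2)}.
\]
If $q$ is not an even integer, no $\lambda_k(q)$ vanishes. Since $\int|c\cdot\omega|^q\,d\nu(\omega)=0$, the measure $\nu$ annihilates all even harmonics, and $\nu=0$.

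In the logarithmic case, replacing $c$ by $tc$ shows that $\nu$ annihilates quadratic forms, hence the harmonics of degrees $0$ and $2$. For $\omega=g/|g|$ we have $\phi(c\cdot g)=|g|^2\phi(c\cdot\omega)+(c\cdot g)^2\log|g|$. So $\int\phi(c\cdot\omega)\,d\nu(\omega)$ is a quadratic form in $c$, and $\lambda_k'(2)\int Y_k\,d\nu=0$ for even $k\geq4$. For these $k$ the zero of $\lambda_k$ at $2$ is simple, and again $\nu=0$.
\end{proof}

\begin{proposition}\label{prop:points}
Let $0\leq a_1,a_2\in L^\infty(\Omega)$ have full support. Suppose that, for every smooth $f$,
\begin{equation}\label{eq:hyp}
\int_\Omega\int_{S^{n-1}}a_j\,\phi(\theta\cdot\nabla v^j_f)\,d\theta\,dx\quad\text{is independent of }j.
\end{equation}
Then there is a homeomorphism $\Phi$ of $\Omega$ onto itself with $Z^1_x=Z^2_{\Phi(x)}$ for all $x$. Moreover, for all smooth $f$ and all Borel sets $D\subset\Omega$,
\begin{equation}\label{eq:measure}
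\int_Da_1|\nabla v^1_f|^q\,dx=\int_{\Phi(D)}a_2|\nabla v^2_f|^q\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu_j$ be the image in $H^*$ of the measure $a_j\,dx\,d\theta$ on $\Omega\times S^{n-1}$ under $(x,\theta)\mapsto\ell^j_{x,\theta}$. For smooth $f$, consider the images of the finite measures $|\ell(f)|^q\mu_j$ under $\ell\mapsto\ell/\ell(f)$. Lemma \ref{lem:cos}, applied to $(\ell(f),\ell(f_1),\dots,\ell(f_m))$, shows that they agree on cylinder sets defined by $f_1,\dots,f_m$. These sets generate the Borel $\sigma$-algebra of the separable space $H^*$. Hence
\begin{equation}\label{eq:cones}
\int_{\mathcal C}|\ell(f)|^q\,d\mu_1=\int_{\mathcal C}|\ell(f)|^q\,d\mu_2
\end{equation}
for every Borel set $\mathcal C$ invariant under multiplication by nonzero real numbers.

Take $\mathcal C=H^*\setminus\cL_2$ and $f=f_k$ for all $k$. This gives $\mu_1(\mathcal C)=0$. Since $\cL_2$ is closed, $L^1_x\subset\cL_2$ for almost every $x$ with $a_1(x)>0$. Such points are dense and $P^1_x$ is continuous, so the inclusion holds for every $x\in\Omega$. By Lemma \ref{lem:L} and equality of dimensions, $L^1_x=L^2_{\Phi(x)}$ for a unique $\Phi(x)$. Locally $\Phi(x)=\beta_2(\theta\cdot P^1_x)$ with a fixed $\theta\neq0$, so $\Phi$ is continuous. Exchanging the two media gives a continuous inverse. Finally, \eqref{eq:measure} is \eqref{eq:cones} with $\mathcal C=\beta_1^{-1}(D)$.
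\end{proof}

\subsection{Identification of the solutions}
Put $\sigma=3/4$. We use Young's theorem \cite{Y}: for vector fields $p,W\in C^{0,\sigma}$ and a polygon $\Gamma$, the Riemann--Stieltjes integral $\int_\Gamma p\cdot dW$ exists, and its modulus is at most $C_\Gamma\|p\|_{C^{0,\sigma}}[W]_\sigma$.

\begin{lemma}\label{lem:compact}
For every $\eta>0$ there is $\eta'=\eta'(n,\eta)>0$ with the following property. Let $W\in C^{0,\sigma}(\overline B_1;\R^n)$. Suppose that for every trace free symmetric matrix $S$ with $|S|=1$ there is a vector field $p_S$ such that
\[
\|p_S-S\zeta\|_{C^{0,\sigma}(\overline B_1)}\leq\eta'\quad\text{and}\quad\oint_\Gamma p_S\cdot dW=0
\]
for all closed polygons $\Gamma\subset B_1$. Then $\sup_{B_1}|W-c\zeta-b|\leq\eta[W]_{\sigma,B_1}$ for some $c\in\R$ and $b\in\R^n$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $W_k$ with $\eta'=1/k$, $W_k(0)=0$ and $[W_k]_{\sigma,B_1}=1$. A subsequence converges uniformly to some $W$. Integration by parts and Young's estimate give
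\[
\oint_\Gamma SW\cdot d\zeta=-\lim_k\oint_\Gamma S\zeta\cdot dW_k=0.
\]
Thus $SW$ is a gradient, and the distribution $G=\nabla W$ has symmetric $SG$ for all trace free symmetric $S$. Given $i\neq j$, since $n\geq3$ we may take $S$ diagonal with $S_{ii}=1$ and $S_{jj}=0$. This gives $G_{ij}=0$. Taking $S=e_i\otimes e_j+e_j\otimes e_i$ then gives $G_{ii}=G_{jj}$. So $G=c\Id$, and $\partial_jc=\partial_iG_{ij}=0$ for $i\neq j$. Hence $W=c\zeta$ with $c$ constant, a contradiction.
\end{proof}

\begin{proposition}\label{prop:solutions}
Let $\Phi$ be a homeomorphism of $\Omega$ onto itself with $Z^1_x=Z^2_{\Phi(x)}$ for all $x$. Then $v^2_f\circ\Phi=v^1_f$ for all $f\in H$, and $\Phi$ extends continuously by the identity on $\partial\Omega$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Omega$ and charts for $A_1$ and $A_2$ centered at $x_0$ and $\Phi(x_0)$. Let $U$ be a ball about the origin such that $U$ and $\Phi(U)$ lie in the respective balls $B_{1/20}$. The symbols $X,M,P$ without an index refer to $A_1$. Let $\xi=X|_{\partial\Omega}\in H^n$ and $Y=v^2_\xi\circ\Phi$.

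\textbf{Step 1: H\"older continuity.} Let $x\neq x'$ lie in $U$, with images $y,y'$. Lemma \ref{lem:sep}\ref{sep:b} gives $f$ with $\|f\|_H\leq K$, $P^2_yf=0$ and $|P^2_{y'}f|\geq C^{-1}|y-y'|^{1+2\kappa}$. Then $P_xf=0$, so $|P_{x'}f|\leq K|x-x'|^{1-2\kappa}$ by \eqref{eq:P3}. Since $f-P_{x'}f\cdot\xi\in Z^2_{y'}$, we also have $|P^2_{y'}f|\leq K|P_{x'}f|$. Therefore $|y-y'|\leq K|x-x'|^{0.96}$, and \eqref{eq:holder} gives
\begin{equation}\label{eq:Y}
[Y]_{0.95,U}\leq K.
\end{equation}

\textbf{Step 2: Line integrals.} For any $f\in H$ we have $f-P_xf\cdot\xi\in Z^1_x=Z^2_y$. Apply \eqref{eq:P1} and \eqref{eq:osc} in both media. With Step 1 we obtain, uniformly for $x,x'\in U$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
v^1_f(x')-v^1_f(x)&=P_xf\cdot(X(x')-X(x))+O(|x-x'|^{1.9}),\\
v^2_f(\Phi(x'))-v^2_f(\Phi(x))&=P_xf\cdot(Y(x')-Y(x))+O(|x-x'|^{1.9}).
\end{aligned}
\end{equation}
Summing over increasingly fine partitions of a closed polygon $\Gamma\subset U$ gives
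\begin{equation}\label{eq:loops}
\oint_\Gamma P_xf\cdot d(Y-cX)(x)=0\quad\text{for all }c\in\R,\ f\in H.
\end{equation}

\textbf{Step 3: Rigidity.} For $B_{4r}(x)\subset U$ define
\[
N(x,r)=\min_{c\in\R}r^{\sigma-1}[M_{x,r}^{-1}(Y-cX)]_{\sigma,B_r(x)}.
\]
We claim that, for a suitable $\lambda=\lambda(n)\in(0,1/2]$,
\begin{equation}\label{eq:contract}
N(x,r)\leq\lambda^{1/8}\sup_{|z-x|\leq r}N(z,\lambda r).
\end{equation}
Note that $B_{4\lambda r}(z)\subset B_{4r}(x)$. Write $N$ for $N(x,r)$ and $N'$ for the supremum. Let $c_0$ attain the minimum defining $N$, and put
\[
W(\zeta)=r^{-1}M_{x,r}^{-1}(Y-c_0X)(x+r\zeta),\qquad\hat X(\zeta)=r^{-1}M_{x,r}^{-1}(X(x+r\zeta)-X(x)).
\]
Then $[W]_{\sigma,B_1}=N$. Given $S$ as in Lemma \ref{lem:compact}, take $h\in\cH_2$ with $\nabla h(x+r\zeta)=S\zeta$, and $w\in\cV_2$ with $\|w-h\|_{x,2r}\leq C\delta$. Set $p_S(\zeta)=M_{x,r}^TP_{x+r\zeta}w$. By \eqref{eq:loops}, $\oint p_S\cdot dW=0$ on closed polygons.

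On $B_1$, the fields $p_S-S\zeta$ and $\hat X-\zeta$ are bounded by $C\delta$. For the first this follows from \eqref{eq:P2} and \eqref{eq:near}, and for the second from \eqref{eq:osc}, \eqref{eq:flat} and \eqref{eq:near}. Their $C^{0,1-2\kappa}$ seminorms are at most $C$, by \eqref{eq:P3} and \eqref{eq:holder}. By interpolation,
\begin{equation}\label{eq:close}
\|p_S-S\zeta\|_{C^{0,\sigma}(\overline B_1)}+\|\hat X-\zeta\|_{C^{0,\sigma}(\overline B_1)}\leq C\delta^{1/5}.
\end{equation}
We shall choose $\lambda$, then $\eta\leq1$, and then $\delta_0$. Lemma \ref{lem:compact} provides $c$, necessarily with $|c|\leq CN$, such that $W'=W-c\hat X$ satisfies
\begin{equation}\label{eq:small}
\osc_{B_1}W'\leq C(\eta+\delta)N.
\end{equation}
By the definition of $N$ we have $N\leq[W']_{\sigma,B_1}$.

Let $\zeta,\zeta'\in\overline B_1$. If $|\zeta-\zeta'|\geq\lambda$, the corresponding H\"older quotient of $W'$ is at most $C\lambda^{-\sigma}(\eta+\delta)N$. Suppose that $|\zeta-\zeta'|<\lambda$. By the definition of $N(x+r\zeta,\lambda r)$ and \eqref{eq:frames}, there is $c'\in\R$ with
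\[
[W'-c'\hat X]_{\sigma,B_\lambda(\zeta)}\leq C\lambda^{1-\sigma-\kappa}N'.
\]
Choose $\zeta''\in\overline B_1$ with $|\zeta''-\zeta|=\lambda$. For small $\delta_0$, \eqref{eq:close} gives $|\hat X(\zeta'')-\hat X(\zeta)|\geq\lambda/2$ and $[\hat X]_{\sigma,B_\lambda(\zeta)\cap B_1}\leq C\lambda^{1-\sigma}$. Comparing the values at $\zeta$ and $\zeta''$ and using \eqref{eq:small}, we find
\[
\lambda|c'|\leq C(\eta+\delta)N+C\lambda^{1-\kappa}N'.
\]
Combining the two cases,
\[
N\leq[W']_{\sigma,B_1}\leq C\lambda^{-\sigma}(\eta+\delta)N+C\lambda^{1-\sigma-\kappa}N'.
\]
Since $1-\sigma-\kappa>1/8$, we can choose $\lambda$ with $2C\lambda^{1-\sigma-\kappa}\leq\lambda^{1/8}$. Then choose $\eta$ and $\delta_0$ so that also $C\lambda^{-\sigma}(\eta+\delta_0)\leq1/2$. These choices depend only on $n$, and \eqref{eq:contract} follows.

By \eqref{eq:Y} and $|M_{z,\rho}^{-1}|\leq C\rho^{-\kappa}$, we have $N(z,\rho)\leq K\rho^{-0.06}$. Iterating \eqref{eq:contract} $k$ times gives $N(x,r)\leq K\lambda^{k/8}(\lambda^kr)^{-0.06}$, which tends to zero. Hence $Y-cX$ is constant near $x_0$ for some $c\in\R$.

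\textbf{Step 4: The boundary.} By \eqref{eq:taylor}, the increments of $v^2_f\circ\Phi-cv^1_f$ near $x_0$ are $O(|x-x'|^{1.9})$, so this function is locally constant. By \ref{A2}, $c$ is unique and nonzero. As $\Omega$ is connected, there are a single $c\neq0$ and a functional $b\in H^*$ with $v^2_f\circ\Phi=cv^1_f+b(f)$ in $\Omega$.

For smooth $f$, the functions $v^j_f$ are continuous on $\overline\Omega$ \cite[Theorem 8.29]{GT}. If $x_k\to z\in\partial\Omega$ and $\Phi(x_k)\to z'$, then $z'\in\partial\Omega$ and $f(z')=cf(z)+b(f)$. Two such pairs with $z_1\neq z_2$ satisfy
\[
f(z_1')-f(z_2')=c(f(z_1)-f(z_2))\quad\text{for all smooth }f.
\]
So either $c=1$ and $z_1'=z_1$, or $c=-1$ and $z_1'=z_2$. The latter cannot hold for all $z_2$. Thus $c=1$, $z'=z$ and $b=0$.
\end{proof}

\subsection{Identification of the coefficients}
We use two classical facts. First, a homeomorphism $\Phi$ for which
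\[
\limsup_{r\to0}\frac{\max_{|z-x|=r}|\Phi(z)-\Phi(x)|}{\min_{|z-x|=r}|\Phi(z)-\Phi(x)|}
\]
is bounded in $x$ is quasiconformal. It then lies in $W^{1,n}_{loc}$, is differentiable with invertible derivative almost everywhere, and preserves null sets in both directions \cite[Sections 32--34]{Va}. Second, for $n\geq3$, a $W^{1,n}_{loc}$ homeomorphism of a domain whose derivative is almost everywhere conformal, that is, a multiple of an orthogonal matrix, is a M\"obius transformation \cite{Ge,Re}.

\begin{proposition}\label{prop:coeff}
Let $\Phi$ be as in Proposition \ref{prop:solutions}.
\begin{enumerate}[(a)]
\item\label{coeff:a} The map $\Phi$ is locally quasiconformal, and $\nabla\Phi\,A_1\nabla\Phi^T$ is a scalar multiple of $A_2\circ\Phi$ almost everywhere.
\item\label{coeff:b} If $\nabla\Phi$ is almost everywhere conformal, then $\Phi$ is the identity and $A_2$ is a constant multiple of $A_1$.
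\end{enumerate}
\end{proposition}

\begin{proof}
\ref{coeff:a} Both assertions are invariant under affine changes of coordinates, so we use the charts and the ball $U$ from the previous proof. Fix $x\in U$ and $y=\Phi(x)$. Let $h\in\cH_m$, where $m\leq2$ and $\|h\|_{0,1}\leq C$. For small $R$, Lemma \ref{lem:cone}\ref{cone:c} and \eqref{eq:osc} give $w\in\cV_m^2$, depending on $R$, such that $w_R(\zeta)=R^{-1}(w(y+R\zeta)-w(y))$ satisfies
\begin{equation}\label{eq:wR}
\sup_{B_1}|w_R-h|\leq C\delta,\qquad\|w_R\|_{0,2}\leq C.
\end{equation}
By Proposition \ref{prop:solutions}, $w\circ\Phi$ is $A_1$-harmonic.

The linear map $w\mapsto P^1_x(w\circ\Phi)$ is injective on $\cV_1^2$, because $Z^1_x=Z^2_y$. By \eqref{eq:P1} and Lemma \ref{lem:cone}\ref{cone:b}, the function $w\circ\Phi$ therefore satisfies $e_1(2r)\leq C\delta g_1(2r)$ at $x$ for all small $r$, uniformly in $w\in\cV^2_1$. By \eqref{eq:osc}, it differs on $B_r(x)$ from an affine function by at most $C\delta$ times its oscillation there.

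For such $r$ put $R=\max_{|z-x|\leq r}|\Phi(z)-y|$ and $\Psi(\zeta)=R^{-1}(\Phi(x+r\zeta)-y)$. Taking $h$ linear in \eqref{eq:wR}, we find a matrix $D$ with
\[
\sup_{B_1}|\Psi-D\zeta|\leq C\delta,\qquad\big||D|-1\big|\leq C\delta.
\]
Now take $h=S\zeta\cdot\zeta$, with $S$ symmetric and trace free and $|S|=1$. The function $u=w_R\circ\Psi$ is within $C\delta$ of $h(D\zeta)$ on $B_1$, and solves an equation with matrix within $\delta$ of $\Id$. Fix $\varphi\in C_c^\infty(B_{1/2})$ with integral one. Caccioppoli's inequality gives $|\int u\Delta\varphi|\leq C\delta$, so $|\tr(SDD^T)|\leq C\delta$. Since $S$ is arbitrary, $|DD^T-\Id|\leq C\delta$. Thus $1/2\leq|\Psi|\leq1$ on $\partial B_1$, and $\Phi$ is quasiconformal in $U$.

Almost every $x\in U$ is a Lebesgue point of $A_1$ at which $\Phi$ has an invertible derivative $D_0$, and for which $y$ is a Lebesgue point of $A_2$. Fix such a point, keep $h=S\zeta\cdot\zeta$, and let $R\to0$. By \eqref{eq:holder} and \eqref{eq:wR}, a subsequence of $w_R$ converges on $B_1$, uniformly and weakly in $H^1$, to an $A_2(y)$-harmonic function $w_0$. Interior estimates for $w_0-h$ give $|\nabla^2w_0(0)-2S|\leq C\delta$. Near the origin, the functions $w_R(R^{-1}(\Phi(x+R\zeta)-y))$ are $A_1(x+R\zeta)$-harmonic and converge uniformly to $w_0(D_0\zeta)$. By Caccioppoli's inequality they also converge weakly in $H^1$ there, so the limit is $A_1(x)$-harmonic.

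Hence $\nabla^2w_0(0)$ is orthogonal to both $A_2(y)$ and $D_0A_1(x)D_0^T$. As $S$ runs through a fixed basis, these Hessians span a subspace of codimension at most one in the symmetric matrices. The two matrices are therefore proportional.

\ref{coeff:b} Now $\Phi$ is a M\"obius transformation fixing $\partial\Omega$ pointwise. Having more than two fixed points, it is conjugate to an orthogonal map. As its fixed set contains a hypersurface, it is the identity or the reflection in a sphere containing $\partial\Omega$. Such a reflection does not map $\Omega$ to itself. So $\Phi$ is the identity, $v^1_f=v^2_f$ for all $f$, and $A_2=\mu A_1$ with a bounded scalar function $\mu$.

Work in a chart for $A_1$. Let $\mathcal Q$ be a subcube of a fixed cube $\mathcal Q_0\subset B_{1/4}$ centered at the origin. Let $B_r(x)$ be its circumscribed ball and $\mu_{\mathcal Q}$ the mean of $\mu$ on $\mathcal Q$. The rows $J_i$ of $M_{x,r}^{-1}\nabla X\,A_1$ satisfy $\Div J_i=\Div(\mu J_i)=0$. Hence
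\[
\partial_i\mu=\Div\big((\mu-\mu_{\mathcal Q})(e_i-J_i)\big),\qquad\fint_{\mathcal Q}|e_i-J_i|^2\leq C\delta^2,
\]
where the estimate comes from \eqref{eq:flat}. We use Ne\v cas' inequality, which is dual to the solvability of the divergence equation \cite{Bo}: on a cube, $\|\mu-\mu_{\mathcal Q}\|_{L^{3/2}}\leq C\sum_i\|F_i\|_{L^{3/2}}$ if $\partial_i\mu=\Div F_i$. Together with H\"older's inequality and the John--Nirenberg inequality, it gives
\[
\Big(\fint_{\mathcal Q}|\mu-\mu_{\mathcal Q}|^{3/2}\Big)^{2/3}\leq C\delta\Big(\fint_{\mathcal Q}|\mu-\mu_{\mathcal Q}|^6\Big)^{1/6}\leq C\delta\|\mu\|_{BMO(\mathcal Q_0)}.
\]
Taking the supremum over $\mathcal Q$ yields $\|\mu\|_{BMO(\mathcal Q_0)}=0$. So $\mu$ is locally constant, and hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\cU$ is open, and contains the Lipschitz matrices by Proposition \ref{prop:U}. By \ref{A1} and \eqref{eq:ell}, Corollary \ref{cor:data} applies. It gives $q_1=q_2=q$, $E_1=E_2$ and $I_1=I_2$. Since $\int_{S^{n-1}}|\theta\cdot\xi|^q\,d\theta$ is a fixed multiple of $|\xi|^q$, \eqref{eq:hyp} holds. Propositions \ref{prop:points} and \ref{prop:solutions} provide $\Phi$ with $v^2_f\circ\Phi=v^1_f$.

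In case \ref{case:scalar}, Proposition \ref{prop:coeff}\ref{coeff:a} says that $\nabla\Phi$ is conformal almost everywhere. In case \ref{case:positive}, note that $v^2_f$ is differentiable at the $L^2$ Lebesgue points of its gradient, by \eqref{eq:holder} and Poincar\'e's inequality. As $\Phi$ preserves null sets in both directions, the chain rule holds almost everywhere. A change of variables in \eqref{eq:measure} gives, for almost every $x$,
\[
a_1(x)|\xi|^q=|\det\nabla\Phi(x)|\,a_2(\Phi(x))\,|\nabla\Phi(x)^{-T}\xi|^q
\]
for all $\xi=\nabla v^1_{f_k}(x)$, and by density for all $\xi\in\R^n$. Since $a_1(x)>0$, the matrix $\nabla\Phi(x)$ is again conformal.

By Proposition \ref{prop:coeff}\ref{coeff:b}, $\Phi$ is the identity and $A_2=\mu A_1$ with $\mu$ constant. From $E_1=E_2$ we get $\mu=1$. Finally, \eqref{eq:measure} gives $(a_1-a_2)|\nabla v^1_{f_k}|^q=0$ almost everywhere for all $k$, so $a_1=a_2$.
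\end{proof}

\section{Proof of Theorem \ref{thm:p}}\label{sec:proofp}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Let $\gamma\in\cU$ be scalar, and let $f$ be smooth and nonconstant. The weak DN map satisfies
\[
m_p:=\langle\Lambda^p_\gamma f,f\rangle=\min\Big\{\int_\Omega\gamma|\nabla u|^p\,dx\,;\ u\in W^{1,p}(\Omega),\ u|_{\partial\Omega}=f\Big\}.
\]
Let $u$ be the minimizer and put $\mathcal N(p)=(\int_\Omega\gamma|\nabla v_f|^p)^{1/p}$. By \ref{A1}, $\mathcal N$ is differentiable near $p=2$. If $p$ and $p'=p/(p-1)$ are less than $Q$, then $v_f$ is a competitor, and $u-v_f$ is a test function for the linear equation. Thus $\mathcal N(2)^2=\int_\Omega\gamma\nabla v_f\cdot\nabla u$, and H\"older's inequality gives
\[
\frac{\mathcal N(2)^2}{\mathcal N(p')}\leq m_p^{1/p}\leq\mathcal N(p).
\]
Both bounds equal $\mathcal N(2)+(p-2)\mathcal N'(2)+o(p-2)$.

Suppose that $\Lambda^{p_k}_{\gamma_1}=\Lambda^{p_k}_{\gamma_2}$ for a sequence $p_k\to2$ with $p_k\neq2$. Then $\mathcal N(2)$ and $\mathcal N'(2)$ agree for the two weights. So do
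\[
\int_\Omega\gamma_j|\nabla v^j_f|^2\,dx\quad\text{and}\quad\int_\Omega\gamma_j|\nabla v^j_f|^2\log|\nabla v^j_f|\,dx.
\]
For $\phi(t)=t^2\log|t|$, the integral $\int_{S^{n-1}}\phi(\theta\cdot\xi)\,d\theta$ is a fixed linear combination of $|\xi|^2\log|\xi|$ and $|\xi|^2$. Hence \eqref{eq:hyp} holds with $a_j=\gamma_j$. Propositions \ref{prop:points}, \ref{prop:solutions} and \ref{prop:coeff} show that $\gamma_2$ is a constant multiple of $\gamma_1$. The linear energies agree, so $\gamma_1=\gamma_2$, contrary to the assumption.
\end{proof}

\end{document}
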